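\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\dW}{d_{\mathrm{W}}}
\newcommand{\dm}{d_{\max}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{\large\bf A SHORT PROOF OF THE CENTRAL LIMIT THEOREM\\
FOR LOCAL STATISTICS IN THE CONFIGURATION MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

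\begin{document}
\maketitle

\begin{abstract}
\noindent Barbour and R\"ollin bounded the Wasserstein distance between the
normal distribution and a sum of local vertex statistics in the configuration
model. We give a short proof of their theorem, using only symmetry, first
moments and Stein's equation. The bound that results is smaller than theirs.
One of its two terms disappears, and, in the other, the size~$\ell$ of the
neighbourhoods enters through~$\ell^4$ instead of~$\ell^{10}$.
\end{abstract}

\section{Introduction}

The configuration model of \citet{Bollobas1980} generates a multigraph with
given degrees by pairing half-edges uniformly at random. The pairing makes all
parts of the graph weakly dependent on one another, so that central limit
theorems are harder to come by than in graphs with independent edges.

A general theorem was obtained by \citet{BR2019}. It gives an explicit error
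bound in the normal approximation of any sum of bounded local vertex
statistics, and they deduced from it that the size of the giant component is
asymptotically normal. \citet{AY2018} treated subcritical models by martingale
methods. \citet{Janson2020} used cumulants to prove limit theorems for counts
of small trees and for the giant component, also in simple graphs, but did not
cover general local statistics. More recently, \citet{Imai2026} has given error
bounds for the numbers of isolated edges and $2$-stars, and \citet{JLS2026}
have applied the theorem of Barbour and R\"ollin to maximum weight matchings.
We know of no proof of that theorem other than the original one.

The original proof builds a Stein coupling by reinserting edges one at a time,
and must then bound the variance of a conditional expectation. This calls for
an exceptional event, a series of intersection estimates for stopping sets, an
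Efron--Stein inequality for permutations, and four second moment calculations,
each involving a fourfold sum over the vertices. The aim of this note is to
show that all of these can be dispensed with. We prove a single first moment
estimate, and apply it twice.

Let $d=(d_1,\dots,d_n)$ be a vector of nonnegative integers with even sum~$m$
and maximum~$\dm$. Following \citet{BR2019}, we call the vertices
\emph{colours} and the half-edges \emph{balls}, so that $d_v$ of the $m$ balls
have colour $v\in[n]:=\{1,\dots,n\}$. For $C\subset[n]$, the \emph{balls
of~$C$} are those with colour in~$C$; their number is denoted by~$m_C$. A
\emph{configuration on~$A\subset[n]$} is a perfect matching~$g$ of the balls
of~$A$, viewed as a set of pairs; if $A$ is not mentioned, then $A=[n]$. We
write $g|_C$ for the set of pairs of~$g$ that consist of two balls of~$C$.
Throughout, $\cG$ is a uniformly distributed configuration.

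\subsection{Normal approximation for local graph statistics}

Fix an integer $\ell\geq1$. A configuration~$g$ is \emph{explored from~$v$} as
follows. Start with $C_1=\{v\}$. Given~$C_j$, stop if $j=\ell$ or if
$g|_{C_j}$ covers all the balls of~$C_j$. Otherwise, select an uncovered ball
of~$C_j$, by a fixed rule that depends only on $v$, $C_j$ and~$g|_{C_j}$, and
obtain $C_{j+1}$ by adding the colour of its partner. Let $\xi_v(g)$ be the
final set of colours, and call
\[
  \cT_\ell(v,g):=\bigl(v,\ \xi_v(g),\ g|_{\xi_v(g)}\bigr)
\]
the \emph{truncated component} of~$v$. For a real function~$h$ of such triples,
with supremum norm~$\|h\|$, define
\[
  X_v(g):=h\bigl(\cT_\ell(v,g)\bigr),\qquad U(g):=\sum_{v=1}^n X_v(g).
\]
Write $U:=U(\cG)$, $\mu:=\E U$ and $\sigma^2:=\Var U$. We suppose that
$\sigma>0$, and set $W:=(U-\mu)/\sigma$.

If the rule selects balls by distance from~$v$, then by colour label and then
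by ball label, the exploration is Algorithm~A of
\citet[Section~2.3]{BR2019}.\footnote{Numbers of sections and theorems refer to
the arXiv version of that paper.} This algorithm is how they make precise the
hypothesis that $h$ depends only on the first~$\ell$ vertices away from the
root, and we understand the hypothesis in the same way. Recall that the
Wasserstein distance $\dW$ between two laws is the supremum of the difference
between their integrals of a $1$-Lipschitz function.

\begin{theorem}\label{thm:main}
If $\dm\geq2$, $\ell\geq12$ and $m\geq\dm^2\ell^2$, then
\[
  \dW\bigl(\law(W),\N(0,1)\bigr)\leq\frac{392\,\|h\|^3\dm^2\ell^4n}{\sigma^3}.
\]
\end{theorem}

\begin{corollary}[{\citealp[Theorem~1.1]{BR2019}}]\label{cor:BR}
If $2\leq\dm\leq n^{1/4}$, $12\leq\ell\leq n^{1/4}$ and
$m\geq\max\{n,7\dm^2\ell\}$, then
\[
  \dW\bigl(\law(W),\N(0,1)\bigr)\leq
  \frac{\|h\|^3\dm^2\ell^{10}n}{4536\,\sigma^3}
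  +\frac{\|h\|^2\dm^2\ell^8n^{1/2}}{78\,\sigma^2}.
\]
\end{corollary}

\begin{proof}
We have $\dm^2\ell^2\leq n\leq m$, so Theorem~\ref{thm:main} applies. Since
$392\cdot4536<12^6\leq\ell^6$, its bound is at most the first of the two terms.
\end{proof}

Several ideas in the proof of Theorem~\ref{thm:main} are borrowed. Undoing the
influence of one truncated component by a local rewiring is the starting point
of \citet{BR2019}, and our comparison of a conditioned with an unconditioned
model resembles the size bias couplings of \citet{GR1996}. Avoiding a variance
calculation by decoupling a second time goes back to \citet{BKR1989}; see
\citet{CR2010} for a general formulation. Deleting a few vertices and pairing
the loose half-edges afresh is a familiar device, as in the cavity method. What
we add is a class of couplings, defined by just two properties, both of which
survive conditioning on a further local exploration. Because of this, the
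second decoupling needs no new estimate.

\subsection{The giant component}

Theorem~\ref{thm:main} applies to the giant component in the same way as the
original theorem does. For a sequence of degree vectors, let $R_n$ be the size
of the largest component, and let $U_n$ be the number of vertices in components
of size at most~$\ell=\ell_n$.

\begin{corollary}\label{cor:giant}
Suppose that $\dm\geq2$, $\ell\geq12$, $\liminf m/n>0$ and
$\dm^2\ell^4=o(n^{1/2})$. Suppose also that $\IP[n-R_n\neq U_n]=O(1/n)$ and
that $\Var R_n\sim\Var U_n\sim b^2n$ for some $b>0$. Then
$(R_n-\E R_n)/\sqrt{\Var R_n}$ converges in distribution to $\N(0,1)$.
\end{corollary}

\begin{proof}
The component of~$v$ has at most~$\ell$ vertices precisely when its truncated
component leaves no ball uncovered. Hence Theorem~\ref{thm:main} applies
to~$U_n$ for large~$n$, with $\|h\|=1$, and gives a bound of order
$\dm^2\ell^4n^{-1/2}=o(1)$. Since $\E|n-R_n-U_n|=O(1)$, the claim follows from
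Slutsky's lemma.
\end{proof}

In Theorem~1.4 of \citet{BR2019}, one has $\dm=O(n^{1/4-\varepsilon})$ and
takes $\ell$ of order $n^{\varepsilon/10}$. The assumptions on the probability
and on the variances are there supplied by \citet{MR1995} and \citet{BN2017};
we do not reprove those results.

\section{Technical preliminaries}

From now on, the conditions of Theorem~\ref{thm:main} are in force. As
$\dm\ell\geq24$, they imply that
\begin{equation}\label{eq:m}
  m\geq24\,\dm\ell.
\end{equation}

\subsection{Stein's equation}

We write $\|\varphi'\|$ for the Lipschitz constant of a function~$\varphi$. The
only outside result that we need is the basic inequality of the method of
\citet{Stein1972}: for any random variable~$W$ with finite variance,
\begin{equation}\label{eq:stein}
  \dW\bigl(\law(W),\N(0,1)\bigr)\leq
  \sup_\psi\bigl|\E\{W\psi(W)\}-\E\psi'(W)\bigr|,
\end{equation}
where the supremum is over bounded differentiable functions~$\psi$ with
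bounded derivative and $\|\psi''\|\leq2$; see \citet[Lemma~2.4]{CGS2011}.

\subsection{Truncated components}

Every pair that the exploration follows belongs to $g|_{\xi_v(g)}$. Induction
over its steps thus shows that, for configurations $g$ and~$g'$ on any sets of
colours containing~$C$,
\begin{equation}\label{eq:local}
  \xi_v(g)\subset C\ \text{ and }\ g'|_C=g|_C
  \quad\Longrightarrow\quad \cT_\ell(v,g')=\cT_\ell(v,g).
\end{equation}
The same is true of each earlier stage of the exploration. Let $K_v(g)$ denote
the number of pairs in $g|_{\xi_v(g)}$.

\begin{lemma}\label{lem:pairs}
Let $G$ be a uniform configuration on a set $A$ with $m_A\geq m-3\dm\ell$. Then
$\E K_v(G)\leq\ell+1$ for all $v\in A$.
\end{lemma}

\begin{proof}
At most $\ell-1$ pairs are followed by the exploration. To count the others,
consider the step from $C_j$ to~$C_{j+1}$, and condition on $C_j$,
on~$G|_{C_j}$ and on the partner~$b$ of the selected ball. (For the root, take
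$C_0=\emptyset$ and condition on nothing.) Call the balls of $A\setminus C_j$
other than~$b$ \emph{free}. There are more than $m_A-\dm\ell\geq m/2$ of them,
by~\eqref{eq:m}, and the conditional law of~$G$ is invariant under permuting
them, by~\eqref{eq:local}. So any given ball is paired with any given free ball
with conditional probability at most~$2/m$.

Apart from the pair followed, each pair acquired at this step joins one of at
most $\dm$ free balls of the new colour to one of at most $\dm\ell$ balls
of~$C_{j+1}$. There are at most $\ell$ steps, and hence
$\E K_v(G)\leq\ell-1+2\dm^2\ell^2/m\leq\ell+1$.
\end{proof}

\subsection{Symmetric couplings}

For $C\subset[n]$, let $\Gamma_C$ be the group of those permutations of the
balls that fix every ball of~$C$. It acts on sets of pairs by relabelling, and
does not change~$g|_C$. It acts transitively on the configurations~$g$ with a
given value of~$g|_C$: map the outside partners of the balls of~$C$ in one
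configuration to those in the other, and then the remaining pairs to the
remaining pairs. It is also transitive on the configurations on~$C^c$. On
either set, therefore, the only $\Gamma_C$-invariant law is the uniform one.

We call a random pair $(G,G')$ of configurations a \emph{$C$-coupling} if
\begin{enumerate}
\item[(i)] $(\pi G,\pi G')$ has the same law as $(G,G')$ for every
  $\pi\in\Gamma_C$;
\item[(ii)] one of the sets $G|_{C^c}$ and $G'|_{C^c}$ always contains the
  other.
\end{enumerate}

\begin{lemma}\label{lem:coupling}
\textup{(a)} If $\IP[\cG|_C=F]>0$, there is a $C$-coupling $(G,G')$ such that
$\law(G)=\law(\cG\mid\cG|_C=F)$ and $\law(G')=\law(\cG)$.

\textup{(b)} If $C\subset D$, then any $C$-coupling $(G,G')$ is a $D$-coupling,
and it remains one after conditioning on the values of $G|_D$ and~$G'|_D$.
\end{lemma}

\begin{proof}
(a) Draw $F'$ from the law of~$\cG|_C$, and then draw $(G,G')$ uniformly from
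the pairs $(g,g')$ that satisfy $g|_C=F$, $g'|_C=F'$ and~(ii). Such pairs
exist: take any $g$ and~$g'$ with the required restrictions to~$C$, and relabel
the one having fewer pairs within~$C^c$ by an element of~$\Gamma_C$ that maps
these into pairs of the other. The set of such pairs is $\Gamma_C$-invariant,
so (i) holds, even given~$F'$. By transitivity, given~$F'$, each of $G$
and~$G'$ is uniform subject to its restriction to~$C$, as required.

(b) Property~(ii) passes from $C^c$ to its subset~$D^c$. Property~(i) holds
for~$D$ because $\Gamma_D\subset\Gamma_C$, and because the conditioning event
is $\Gamma_D$-invariant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Set $\delta:=7\|h\|\dm\ell^2$. For a pair $(G,G')$ of configurations and
$0\leq\theta\leq1$, write
\[
  Y_w:=X_w(G)-X_w(G'),\qquad U_\theta:=\theta\,U(G)+(1-\theta)\,U(G').
\]

\subsection{A first moment bound}

\begin{lemma}\label{lem:first}
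Let $(G,G')$ be a $C$-coupling, where $|C|<3\ell$. Then, for every
$\theta\in[0,1]$ and every Lipschitz function~$\varphi$,
\begin{align}
  \sum_{w=1}^n\E|Y_w|&\leq2\delta,\label{eq:sum}\\
  \bigl|\E\varphi(U_\theta)-\E\varphi(U)\bigr|&\leq2\delta\|\varphi'\|.
  \label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
We compare both configurations with the model from which $C$ has been deleted.
If $m_C$ is odd, add to~$C$ the first colour of odd degree outside it. By
Lemma~\ref{lem:coupling}(b), we may thus assume that $m_C$ is even and that
$|C|\leq3\ell$.

Take the larger of $G|_{C^c}$ and $G'|_{C^c}$, and extend it to a
configuration~$\hat G$ on~$C^c$ by pairing the uncovered balls uniformly at
random. The law of $(G,G',\hat G)$ is $\Gamma_C$-invariant, so $\hat G$ is
uniform. Put $\hat X_w:=X_w(\hat G)$ for $w\notin C$, and $\hat X_w:=0$ for
$w\in C$.

Since $G|_{C^c}\subset\hat G$, a pair of~$\hat G$ that is missing from~$G$
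consists of two balls whose partners in~$G$ are balls of~$C$. So at most
$m_C/2$ of the $m_{C^c}/2$ pairs of~$\hat G$ are missing. Given~$\hat G$, all
its pairs are equally likely to be missing, because any two of them are
interchanged by an element of~$\Gamma_C$ that preserves~$\hat G$. Each is
therefore missing with conditional probability at most $m_C/m_{C^c}$.

Now let $w\notin C$ and $\xi:=\xi_w(\hat G)$. If no pair of~$\hat G|_\xi$ is
missing from~$G$, then $G|_\xi=\hat G|_\xi$, and so $X_w(G)=\hat X_w$
by~\eqref{eq:local}. Hence, by Lemma~\ref{lem:pairs},
\[
  \IP[X_w(G)\neq\hat X_w]\leq\frac{m_C}{m_{C^c}}\,\E K_w(\hat G)
  \leq\frac{3\dm\ell(\ell+1)}{m_{C^c}}.
\]
The probability vanishes if $d_w=0$, and at most $m_{C^c}$ colours outside~$C$
have positive degree. Adding the contribution from $w\in C$, and using
$\dm\geq2$ and $\ell\geq12$, we obtain
\begin{equation}\label{eq:hat}
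  \sum_{w=1}^n\E|X_w(G)-\hat X_w|
  \leq\|h\|\bigl\{3\ell+6\dm\ell(\ell+1)\bigr\}\leq\delta.
\end{equation}
The same bound holds for~$G'$, and \eqref{eq:sum} follows.

With $\hat U:=\sum_w\hat X_w$, these two bounds also give
$\E|U_\theta-\hat U|\leq\delta$, and thus
\[
  \bigl|\E\varphi(U_\theta)-\E\varphi(\hat U)\bigr|\leq\delta\|\varphi'\|.
\]
The law of~$\hat U$ depends only on~$C$, and not on the coupling. As
$(\cG,\cG)$ is itself a $C$-coupling, the last inequality is also true with $U$
in place of~$U_\theta$. This proves~\eqref{eq:lip}.
\end{proof}

\subsection{The effect of conditioning}

The next lemma shows that conditioning on a small part of the graph acts on the
law of~$U$ like a translation, up to an error of second order.

\begin{lemma}\label{lem:second}
Let $|C|\leq\ell$, and let the event $B:=\{\cG|_C=F\}$ have positive
probability. Then, for any function~$f$ with Lipschitz derivative,
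\[
  \Bigl|\E\{f(U)\mid B\}-\E f(U)-\bigl(\E\{U\mid B\}-\mu\bigr)\,\E f'(U)\Bigr|
  \leq4\delta^2\|f''\|.
\]
\end{lemma}

\begin{proof}
Take $(G,G')$ from Lemma~\ref{lem:coupling}(a). Since
\[
  f(U(G))-f(U(G'))=\sum_{w=1}^nY_w\int_0^1f'(U_\theta)\,d\theta,
\]
the expression to be bounded is equal to
\begin{equation}\label{eq:expand}
  \sum_{w=1}^n\int_0^1
  \E\bigl\{Y_w\bigl(f'(U_\theta)-\E f'(U)\bigr)\bigr\}\,d\theta.
\end{equation}

Fix~$w$, and let $D:=C\cup\xi_w(G)\cup\xi_w(G')$. The last two sets both
contain~$w$, so $|D|<3\ell$. Let $Z:=(D,G|_D,G'|_D)$. By~\eqref{eq:local},
$Y_w$ is a function of~$Z$, and, for each possible value $(D_0,F_1,F_2)$
of~$Z$,
\[
  \{Z=(D_0,F_1,F_2)\}=\{G|_{D_0}=F_1,\ G'|_{D_0}=F_2\}.
\]
Conditionally on this event, $(G,G')$ is a $D_0$-coupling, by
Lemma~\ref{lem:coupling}(b). Applying \eqref{eq:lip} to it gives
\[
  \bigl|\E\{f'(U_\theta)\mid Z\}-\E f'(U)\bigr|\leq2\delta\|f''\|.
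\]
The modulus of~\eqref{eq:expand} is therefore at most
$2\delta\|f''\|\sum_w\E|Y_w|$, and \eqref{eq:sum} completes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

Fix~$v$. For each possible value $(v,C,F)$ of $\cT_\ell(v,\cG)$, the event that
this value is taken is $B=\{\cG|_C=F\}$, by~\eqref{eq:local}. Multiply the
expression in Lemma~\ref{lem:second} by $h(v,C,F)\,\IP[B]$, and add over the
possible values, to obtain
\[
  \bigl|\Cov\bigl(X_v(\cG),f(U)\bigr)-\Cov\bigl(X_v(\cG),U\bigr)\,\E f'(U)\bigr|
  \leq4\|h\|\delta^2\|f''\|.
\]
Summing over~$v$ yields
\[
  \bigl|\E\{(U-\mu)f(U)\}-\sigma^2\,\E f'(U)\bigr|\leq4n\|h\|\delta^2\|f''\|.
\]
For $\psi$ as in~\eqref{eq:stein}, take $f(u):=\psi((u-\mu)/\sigma)$, so that
$\|f''\|\leq2/\sigma^2$. Dividing by~$\sigma$, we find that
\[
  \bigl|\E\{W\psi(W)\}-\E\psi'(W)\bigr|\leq\frac{8n\|h\|\delta^2}{\sigma^3}
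  =\frac{392\,\|h\|^3\dm^2\ell^4n}{\sigma^3},
\]
and the theorem follows from~\eqref{eq:stein}.\qed

\begin{remark}
The argument also bounds the variance from above. By~\eqref{eq:sum}, we have
$|\E\{U\mid B\}-\mu|\leq2\delta$ for each of the events~$B$ just used, and so
\[
  \sigma^2=\sum_{v=1}^n\Cov\bigl(X_v(\cG),U\bigr)\leq14\|h\|^2\dm\ell^2n.
\]
As with the original theorem, a lower bound on~$\sigma^2$ has to be found
separately in each application.
\end{remark}

\end{document}
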